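\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Bin}{Bin}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Polynomial thresholds on the hypercube]{Bootstrap percolation on the hypercube with a polynomial threshold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Zhu (2026), which determines the first two terms of the critical probability $p_c(Q_n,r)$ for bootstrap percolation on the hypercube when $r=n^{a+o(1)}$ and $0<a<1$. The upper and lower bounds are deduced from the same elementary counting lemma, and the only result quoted in the proof is the de Moivre--Laplace theorem.
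\end{abstract}
\maketitle

\section{Introduction}

Bootstrap percolation goes back to Chalupa, Leath, and Reich \cite{CLR}. The process takes place on a graph $G=(V,E)$ and has one parameter, the infection threshold $r$. Starting from a set $A_0\subseteq V$ of infected vertices, one puts
$$
A_{i+1}=A_i\cup\{x\in V:|\cN(x)\cap A_i|\ge r\},
$$
where $\cN(x)$ is the neighborhood of $x$. The set $A_0$ \emph{percolates} if $A_i=V$ for some $i$. When $A_0$ contains each vertex independently with probability $p$, the probability of percolation increases with $p$, and the critical probability is
$$
p_c(G,r):=\sup\{p\in(0,1):\pp_p(A_0\text{ percolates})\le 1/2\}.
$$

For the box $[n]^d$ with $d\ge r\ge2$ fixed, the order of $p_c$ was found by Aizenman and Lebowitz \cite{AL}, Cerf and Cirillo \cite{CC}, and Cerf and Manzo \cite{CM}. The leading constant is due to Holroyd \cite{Hol} in the plane, and to Balogh, Bollob\'as, Duminil-Copin, and Morris \cite{BBDM} in general.

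The hypercube $Q_n$ is the graph on $V=\{0,1\}^n$ whose edges join vertices that differ in exactly one coordinate. Here the case $r=2$ was treated by Balogh and Bollob\'as \cite{BB} and by Balogh, Bollob\'as, and Morris \cite{BBM10}. Recently Chen and Yang \cite{CY} found the order of $\log p_c(Q_n,r)$ for every fixed $r$. For the majority rule, Balogh, Bollob\'as, and Morris \cite{BBM09} showed that
$$
p_c(Q_n,n/2)=\frac12-\left(\frac12+o(1)\right)\sqrt{\frac{\log n}{n}},
$$
with bounds on the next term. Collares, Erde, Geisler, and Kang \cite{CEGK1,CEGK2} carried this over to many other high-dimensional graphs, and Koval and Peres \cite{KP} analyzed the majority rule on high-dimensional tori of arbitrary side length.

\emph{Overview of the results.} Thresholds that grow like a power of $n$ lie between these two regimes. We give a new proof of the following theorem of Zhu \cite{Zhu}.

\begin{theorem}\label{thm:main}
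Fix $0<a<1$, and let $r=f(n)n^a$ with $f(n)=n^{o(1)}$. If $\epsilon>0$ is fixed and $n$ is sufficiently large, then
$$
\frac rn-\left(\sqrt{2-a}+\epsilon\right)\frac{\sqrt{r\log n}}{n}
\le p_c(Q_n,r)\le
\frac rn-\left(\sqrt{2-a}-\epsilon\right)\frac{\sqrt{r\log n}}{n}.
$$
\end{theorem}

\emph{Our Contributions.} The upper bound in \cite{Zhu} rests on a second moment calculation, with covariances controlled by McKay's estimate. The lower bound uses an auxiliary process with tuned, unequal gaps between its thresholds. There, an enumeration of witness chains is balanced against Bernstein's inequality for weighted sums, and this one estimate must both detect the constant $\sqrt{2-a}$ and survive a union bound over $2^n$ vertices.

We separate these two tasks. The union bound is handled by Lemma~\ref{lem:rare}, a crude counting argument that serves for both halves of the theorem. What remains, in each half, is to show that one event in a ball of radius two has superpolynomially small probability. For this it suffices to examine a few neighbors of a vertex at a time, so few that their common neighbors can be ignored and the events involved become independent. As a result we need no covariances, no auxiliary process, no enumeration of chains, and no concentration inequality for weighted or dependent sums.

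\emph{Our Proof Techniques.} Let $\Gamma(X)$ be the set of vertices with at least $\sqrt r$ neighbors in $X$. Lemma~\ref{lem:rare} says that a locally defined random set of superpolynomially small density is erased by a bounded number of applications of $\Gamma$. Above the critical probability, we apply it to the set of vertices that are healthy after two steps. Below the critical probability, we apply it to $\Gamma(D)$, where $D$ consists of the vertices with almost $r$ neighbors in $A_0$. The infection is then trapped in the small set $A_0\cup D\cup\Gamma(D)\cup\dots\cup\Gamma^k(D)$, where $k$ is a constant.

Several ingredients come from earlier work. Studying two steps of the process, and then passing to well-separated vertices on a sphere, is the plan of the upper bounds in \cite{BBM09,Zhu}. Their lower bounds also trace an infection outward through successive spheres. The trapping set is the one used for the majority rule by Koval and Peres \cite[Section~2.1]{KP}, and can be seen as a static form of the relaxed process of \cite{BBM09}. Koval and Peres estimate its layers by a recursion based on Finner's inequality, which Lemma~\ref{lem:rare} allows us to avoid. Union bounds over separated points of a rare set, and the deletion of shared neighbors, also appear in \cite[Sections~2.2 and~2.4]{KP}.

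\section{Preliminaries and Tools}

We write $S(x,j)$ and $B(x,j)$ for the sphere and the ball of radius $j$ about $x$ in $Q_n$. Logarithms are natural, $n$ is always large, and ``with high probability'' means with probability $1-o(1)$. For a constant $C>0$, we set
\begin{equation}\label{eq:p}
p=\frac{r-C\sqrt{r\log n}}{n},\qquad \delta=1-\frac a2-\frac{C^2}{2}.
\end{equation}
Note that $\delta$ has the sign of $\sqrt{2-a}-C$. By monotonicity in $p$, Theorem~\ref{thm:main} follows once we show that the probability of percolation tends to $1$ when $\delta>0$ and to $0$ when $\delta<0$.

We quote the classical normal approximation to the binomial distribution, in the form that allows $p$ to vary. The statement for the lower tail is the one for the upper tail with $p$ and $1-p$ exchanged.

\begin{lemma}[de Moivre--Laplace, see {\cite[Theorem~1.6]{Bol}}]\label{lem:DML}
Let $Z\sim\Bin(N,p)$ and $\sigma^2=Np(1-p)$. Suppose that $N$, $p$ and $h$ vary so that $\sigma\to\infty$, $h/\sigma\to\infty$ and $h=o(\sigma^{4/3})$. Then $\pp(Z\ge Np+h)$ and $\pp(Z\le Np-h)$ are both
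$$
(1+o(1))\frac{\sigma}{h\sqrt{2\pi}}\exp\left(-\frac{h^2}{2\sigma^2}\right).
$$
\end{lemma}

For $p$ as in \eqref{eq:p} and integers $b\ge0$, this gives
\begin{equation}\label{eq:tail}
\pp\big(\Bin(n-b,p)\ge s\big)=n^{-C^2/2+o(1)}
\quad\text{if } b=O(n/\sqrt r)\text{ and } s=r+O(\sqrt r).
\end{equation}
Indeed, $bp=O(\sqrt r)$, so $\sigma^2=(1+o(1))r$ and $h=s-(n-b)p=(C+o(1))\sqrt{r\log n}$.

The next observation removes the dependence between neighbors of a vertex.

\begin{lemma}\label{lem:private}
Let $x\in V$ and $T\subseteq\cN(x)$. There are independent random variables $Z_y\sim\Bin(n-|T|,p)$, $y\in T$, determined by $A_0\cap S(x,2)$, such that
$$
Z_y\le|\cN(y)\cap A_0|\le Z_y+|T|.
$$
\end{lemma}

\begin{proof}
Write $T=\{x+e_i:i\in I\}$, where the $e_i$ are the unit vectors and addition is modulo $2$. For $y=x+e_i\in T$, let $Z_y$ count the elements of $A_0$ in $\{x+e_i+e_j:j\notin I\}$. This set contains all but $|T|$ of the neighbors of $y$, and the sets for different $i\in I$ are disjoint.
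\end{proof}

From now on let $t=\lceil\sqrt r\,\rceil=n^{a/2+o(1)}$, and fix an integer $k>10/a$, so that $\binom tk\ge n^5$. For $X\subseteq V$ define
$$
\Gamma(X):=\{x\in V:|\cN(x)\cap X|\ge t\},
$$
and let $\Gamma^j$ be the $j$-th iterate of $\Gamma$, with $\Gamma^0(X)=X$. We call a random set $X\subseteq V$ \emph{rare} if each event $\{x\in X\}$ is determined by $A_0\cap B(x,2)$, and $\max_x\pp(x\in X)$ tends to zero faster than every power of $n$.

\begin{lemma}\label{lem:rare}
If $X$ is rare, then $\Gamma^k(X)=\emptyset$ with high probability.
\end{lemma}

\begin{proof}
Suppose that $x\in\Gamma^k(X)$. Consider the paths $x=x_0,x_1,\dots,x_k$ that flip $k$ distinct coordinates and satisfy $x_i\in\Gamma^{k-i}(X)$ for all $i$. Given $x_0,\dots,x_i$ with $i<k$, the vertex $x_i$ has at least $t$ neighbors in $\Gamma^{k-i-1}(X)$, so there are at least $t-i$ choices for $x_{i+1}$. Every such path ends in $X\cap S(x,k)$, and at most $k!$ of them end at the same vertex. Hence
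$$
|X\cap S(x,k)|\ge\binom tk\ge n^5.
$$
A ball of radius $4$ has at most $n^4$ vertices, so we can greedily select $n$ vertices of $X\cap S(x,k)$ at pairwise distances at least $5$.

There are $2^n$ choices for $x$, and at most $n^{kn}$ choices for $n$ vertices of $S(x,k)$ separated in this way. For each choice, the balls of radius $2$ about the $n$ vertices are disjoint. These vertices therefore all lie in $X$ with probability at most $q^n$, where $q=\max_y\pp(y\in X)$. Thus
\[
\pp(\Gamma^k(X)\ne\emptyset)\le(2n^kq)^n=o(1).\qedhere
\]
\end{proof}

\section{Upper Bound}

In this section $\delta>0$. We first show that a given vertex is very likely to be infected within two steps.

\begin{lemma}\label{lem:upper}
The set $V\setminus A_2$ is rare.
\end{lemma}

\begin{proof}
Fix $x\in V$. Whether $x\in A_2$ is determined by $A_0\cap B(x,2)$. Let $m=\lceil\sqrt r\log n\rceil$, and choose $m$ disjoint subsets of $\cN(x)$, called blocks, each of size $b=\lfloor n/m\rfloor=n^{1-a/2+o(1)}$. If every block meets $A_1\setminus A_0$ and $|\cN(x)\cap A_0|>r-m$, then $x\in A_2$.

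Apply Lemma~\ref{lem:private} to a block $T$. The events $\{y\notin A_0,\ Z_y\ge r\}$, $y\in T$, are independent, and each implies that $y\in A_1\setminus A_0$. Each has probability $(1-p)\tau$, where $\tau=\pp(\Bin(n-b,p)\ge r)=n^{-C^2/2+o(1)}$ by \eqref{eq:tail}. Hence
\begin{equation}\label{eq:upper}
\pp\big(T\cap(A_1\setminus A_0)=\emptyset\big)\le\exp(-(1-p)b\tau)=\exp\big(-n^{\delta+o(1)}\big).
\end{equation}
Next, $|\cN(x)\cap A_0|$ is binomial with variance $(1+o(1))r$, and its mean exceeds $r-m$ by $(1+o(1))\sqrt r\log n$. A union bound over the blocks and Lemma~\ref{lem:DML} now give
$$
\pp(x\notin A_2)\le m\exp\big(-n^{\delta+o(1)}\big)+\exp\big(-(\tfrac12+o(1))\log^2n\big),
$$
which tends to zero faster than every power of $n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
A vertex outside $A_{i+1}$ has more than $n-r\ge t$ neighbors outside $A_i$. That is, $V\setminus A_{i+1}\subseteq\Gamma(V\setminus A_i)$. Since $\Gamma$ preserves inclusions,
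$$
V\setminus A_{k+2}\subseteq\Gamma^k(V\setminus A_2).
$$
By Lemmas~\ref{lem:rare} and~\ref{lem:upper}, the right-hand side is empty with high probability.
\end{proof}

\section{Lower Bound}

In this section $\delta<0$. The vertices that start close to the infection threshold, or above it, form the set
$$
D:=\{y\in V:|\cN(y)\cap A_0|\ge r-(k+1)t\}.
$$

\begin{lemma}\label{lem:lower}
The set $\Gamma(D)$ is rare.
\end{lemma}

\begin{proof}
Fix $x\in V$. Whether $x\in\Gamma(D)$ is determined by $A_0\cap B(x,2)$. If $x\in\Gamma(D)$, then $D$ contains some set $T\subseteq\cN(x)$ of size $t$. For a fixed such $T$, the event $T\subseteq D$ forces all $t$ variables $Z_y$ of Lemma~\ref{lem:private} to be at least $r-(k+2)t$. As $t=O(n/\sqrt r)$, we have
$$
\tau':=\pp\big(\Bin(n-t,p)\ge r-(k+2)t\big)=n^{-C^2/2+o(1)}
$$
by \eqref{eq:tail}. Thus $n\tau'/t=n^{\delta+o(1)}\to0$, and
\begin{equation}\label{eq:lower}
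\pp(x\in\Gamma(D))\le\binom nt(\tau')^t\le\left(\frac{en\tau'}{t}\right)^t\le e^{-t}.
\end{equation}
This proves the lemma, because $t=n^{a/2+o(1)}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let
$$
W:=A_0\cup D\cup\Gamma(D)\cup\dots\cup\Gamma^k(D).
$$
By Lemmas~\ref{lem:rare} and~\ref{lem:lower}, $\Gamma^{k+1}(D)=\emptyset$ with high probability. On this event, a vertex $x\notin W$ lies in none of $D,\Gamma(D),\dots,\Gamma^{k+1}(D)$, and so
$$
|\cN(x)\cap W|\le|\cN(x)\cap A_0|+\sum_{j=0}^k|\cN(x)\cap\Gamma^j(D)|
<r-(k+1)t+(k+1)t=r.
$$
By induction, we then have $A_i\subseteq W$ for all $i$.

Now fix a vertex $x$. If $x\in W$, then either $x\in A_0\cup D$ or $B(x,k)$ meets $\Gamma(D)$. By \eqref{eq:tail} and \eqref{eq:lower},
$$
\pp(x\in W)\le p+n^{-C^2/2+o(1)}+(n+1)^ke^{-t}=o(1).
$$
We conclude that
\[
\pp(A_0\text{ percolates})\le\pp(\Gamma^{k+1}(D)\ne\emptyset)+\pp(x\in W)=o(1).\qedhere
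\]
\end{proof}

\section{Discussion and Open Problems}

Question 1 (Zhu \cite{Zhu}). How does the expansion in Theorem~\ref{thm:main} continue?

We do not settle this, but the same proof gives the more precise estimate
\begin{equation}\label{eq:sharper}
p_c(Q_n,r)=\frac{r-\sqrt{r\log(n^2/r)}+O(\sqrt r)}{n}.
\end{equation}
To see this, put $z=\sqrt{\log(n^2/r)}$, so that $e^{-z^2/2}=\sqrt r/n$, and take $p=(r-(z+K)\sqrt r)/n$ for a constant $K$. This is \eqref{eq:p} with $C=\sqrt{2-a}+o(1)$. The sign of $\delta$ entered only through \eqref{eq:upper} and \eqref{eq:lower}, so only $\tau$ and $\tau'$ need to be estimated again. For both, Lemma~\ref{lem:DML} applies with $\sigma^2=(1+O(n^{-c}))r$ for some $c>0$. The ratio $h/\sigma$ is $z+K+o(1)$ for $\tau$, and $z+K-k-2+o(1)$ for $\tau'$. Since $\log\log n=o(z)$, we get
$$
b\tau=e^{-(K+o(1))z},\qquad n\tau'/t=e^{-(K-k-2+o(1))z}.
$$
For $K=-1$ the first quantity exceeds $\log^2n$, which suffices for Lemma~\ref{lem:upper}. For $K=k+3$ the second tends to zero, which suffices for Lemma~\ref{lem:lower}. This proves \eqref{eq:sharper}.

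\medskip
Question 2. How slowly can $r$ grow while $p_c(Q_n,r)=(1+o(1))r/n$ remains true?

Our argument takes $k$ to be a constant with $\binom tk\ge n^5$, which is impossible when $r=n^{o(1)}$. For fixed $r$, the result of \cite{CY} shows that $p_c(Q_n,r)$ is far smaller than $r/n$.

\section*{AI Disclosure}
This paper was written by Claude, an AI system.

\end{document}
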